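\documentclass[12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{\bf Excluded Minors and Blowups of Treewidth Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $m$-blowup of a graph is obtained by replacing each vertex with a clique on $m$ vertices. We prove that for fixed $h$, every $n$-vertex graph with no $K_h$ minor is contained in an $O(\sqrt n)$-blowup of a graph of treewidth at most 2. Both the treewidth and the order of the blowup are best possible. Earlier work gave treewidth 4, or treewidth 2 with a blowup of order $\sqrt n\log^2 n$. The result follows from a stronger one: for every $m\geq1$, such a graph has a set of $O(n/m)$ vertices whose deletion leaves a graph of tree-partition-width $O(m)$. The same holds for graphs drawn on a fixed surface with boundedly many crossings on each edge. We also show that the tree cannot be replaced by a path: planar graphs are not contained in $O(\sqrt n)$-blowups of fans.
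\end{abstract}

\section{Introduction}

This paper is about describing a graph in terms of a much simpler graph whose vertices have been enlarged. For a graph $H$ and a real number $m\geq1$, the \emph{$m$-blowup} of $H$ is the strong product $H\boxtimes K_{\lfloor m\rfloor}$. A graph $G$ is \emph{contained} in this blowup if it is isomorphic to a subgraph of it. Equivalently, $V(G)$ has a partition into possibly empty sets $(B_x:x\in V(H))$ of size at most $m$, such that every edge of $G$ lies within one set or joins $B_x$ to $B_y$ for some $xy\in E(H)$. When $H$ is a tree, this is a \emph{tree-partition} of \emph{width} at most $m$, and the least possible width is the \emph{tree-partition-width} of $G$.

Extending the separator theorem of Lipton and Tarjan~\cite{LT}, Alon, Seymour and Thomas~\cite{AST} proved that $n$-vertex graphs with no $K_h$ minor have treewidth $O_h(\sqrt n)$. Illingworth, Scott and Wood~\cite{ISW} strengthened this by showing that every such graph is contained in an $O_h(\sqrt n)$-blowup of a graph $H$ of treewidth at most $h-2$. Grids show that the order $\sqrt n$ is needed whenever $H$ has bounded treewidth. So the problem is to determine how small the treewidth of $H$ can be.

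Distel, Dujmovi\'c, Eppstein, Hickingbotham, Joret, Micek, Morin, Seweryn and Wood~\cite{DDE} reduced the treewidth to 4 for every $h$. They obtained treewidth 2 for planar graphs, and more generally for graphs with no $K_{3,t}$ minor, and left open whether 2 suffices in general. Distel, Dujmovi\'c, Joret, Micek, Morin and Wood~\cite{Fans} came within a polylogarithmic factor of a positive answer. They proved that every $n$-vertex graph with no $K_h$ minor is contained in an $O_h(\sqrt n\log^2n)$-blowup of a \emph{fan}, that is, of a path together with a vertex adjacent to all of it.

\subsection{Main Results}

Our first result settles this problem.

\begin{theorem}\label{blowup}
For every $h\in\N$ there exists $c$ such that every $n$-vertex graph with no $K_h$ minor is contained in the $c\sqrt n$-blowup of a graph $H$ of treewidth at most $2$. Moreover, $H$ is obtained from a tree by adding one vertex.
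\end{theorem}

Treewidth 2 is optimal for every $h\geq5$. Indeed, an $m$-blowup of a forest has a 2-coloring whose monochromatic components have at most $m$ vertices, and Linial, Matou\v sek, Sheffet and Tardos~\cite{LMST} constructed planar graphs for which this forces $m=\Omega(n^{2/3})$.

Theorem~\ref{blowup} is the case $p=1$ and $m=\sqrt n$ of our main theorem. Here $G^p$ is the graph on $V(G)$ in which distinct vertices are adjacent if their distance in $G$ is at most $p$.

\begin{theorem}\label{main}
For all $h,p\in\N$ there exists $c$ such that for every $n$-vertex graph $G$ with no $K_h$ minor and every real $m\geq1$, there is a set $Z\subseteq V(G)$ with $|Z|\leq cn/m$ such that $(G-Z)^p$ has tree-partition-width at most $cm$.
\end{theorem}

To our knowledge, Theorem~\ref{main} is new even for planar graphs with $p=1$. The trade-off is optimal up to the constant. The $\sqrt n\times\sqrt n$ grid contains $\Omega(n/m^2)$ disjoint $m\times m$ subgrids for $m\leq\sqrt n$, and each of them keeps treewidth $\Omega(m)$, and hence tree-partition-width $\Omega(m)$, unless $\Omega(m)$ of its vertices are deleted.

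In view of~\cite{Fans}, one might hope to replace the tree in Theorem~\ref{blowup} by a path. This is impossible, so the factor $\log^2n$ in the theorem on fans cannot be removed entirely.

\begin{theorem}\label{nofan}
There is no constant $c$ such that, for all $n$, every $n$-vertex planar graph is contained in the $c\sqrt n$-blowup of a fan.
\end{theorem}

The proof of Theorem~\ref{main} has parallels with the method of Liu and Wood~\cite{LW} for clustered coloring of graphs with bounded layered treewidth. They face the same obstacle that we do: a frontier must be pushed through a graph whose degrees are unbounded. Their solution has three parts. Sparsity limits the number of vertices that see many members of a given set. A layering divides the graph into belts in which separators are small. Finally, a `fence' made of a few separators splits the frontier whenever it has grown. Our proof has similar parts, but we measure a set by its \emph{load}, in which every vertex at distance $r$ from the set counts $2^{-r}$. Taking a neighborhood at most doubles the load, whatever the degrees are. The work lies in finding separators of small load.

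Several other ingredients have precedents. The recursion in Lemma~\ref{treepartition} is a weighted form of the one used for graphs of bounded degree by Ding and Oporowski~\cite{DO} and Wood~\cite{Wood}. Lemma~\ref{balls} is a weak form of the local sparsification in~\cite{Fans}. Cutting a layering periodically, and building separators from paths to a root, go back to~\cite{LT,Baker}; see also~\cite{DMW}. Deleting the apex vertices and adhesion sets of a few torsos is as in~\cite{DDE}.

\subsection{Applications}

Allowing powers in Theorem~\ref{main} takes it beyond minor-closed classes. A \emph{$(g,k)$-planar} graph is one that has a drawing on a surface of Euler genus at most $g$ in which each edge is crossed at most $k$ times and each crossing involves only two edges.

\begin{corollary}\label{gk}
For all $g,k\in\N_0$ there exists $c$ such that for every $n$-vertex $(g,k)$-planar graph $G$ and every $m\geq1$, there is a set $Z$ of at most $cn/m$ vertices such that $G-Z$ has tree-partition-width at most $cm$. In particular, $G$ is contained in the $c\sqrt n$-blowup of a graph of treewidth at most $2$.
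\end{corollary}

\begin{proof}
The graph $G$ has bounded layered treewidth~\cite{DEW}, and so it has $O_{g,k}(n)$ edges~\cite{DMW}. Placing a vertex at each crossing gives a graph $G'$ with $O_{g,k}(n)$ vertices and Euler genus at most $g$. Thus $G'$ has no $K_h$ minor for some $h=h(g)$. Let $Z'$ be given by Theorem~\ref{main} for $G'$ with $p=k+1$. Let $Z$ consist of $Z'\cap V(G)$ and the ends of all edges through a crossing in $Z'$. Then $|Z|\leq4|Z'|$, and $G-Z$ is a subgraph of $(G'-Z')^{k+1}$.
\end{proof}

Corollary~\ref{gk} also covers $(g,d)$-map graphs, since these are $(g,O(d^2))$-planar~\cite{DEW}.

\subsection{Notation}

Graphs are finite and simple unless stated otherwise, and $\N_0=\N\cup\{0\}$. For $S\subseteq V(G)$, we write $N_G(S)$ for the set of vertices outside $S$ with a neighbor in $S$, and $N_G^r[S]$ for the set of vertices at distance at most $r$ from $S$. A set of vertices is \emph{connected} if it is non-empty and induces a connected subgraph.

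A \emph{weighting} of $G$ is a function $w:V(G)\to[0,\infty)$, extended to sets and subgraphs by summation. A set $Y\subseteq V(G)$ is a \emph{$w$-separator} if every component of $G-Y$ has weight at most $w(G)/2$. Until the end of Section~\ref{sec:mainlemma}, we fix $h$ and assume, as we may, that $h\geq4$.

\subsection{Organization of the Paper}

Section~\ref{sec:loads} introduces loads and bounds the number of disjoint connected sets of large load. Section~\ref{sec:fences} turns separators of small load into tree-partitions. Section~\ref{sec:proof} deduces Theorems~\ref{blowup} and~\ref{main} from our main lemma, which is proved in Section~\ref{sec:mainlemma}. Section~\ref{sec:fans} proves Theorem~\ref{nofan} and can be read independently. Section~\ref{sec:open} lists some questions.

\section{Neighborhoods and Loads}\label{sec:loads}

For a graph $G$, a set $S\subseteq V(G)$ and $\lambda\geq2$, let
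\[
\mu_G^\lambda(S):=\sum_{u\in V(G)}\lambda^{-\dist_G(u,S)},
\]
where $\lambda^{-\infty}=0$. The \emph{load} of $S$ in $G$ is $\mu_G(S):=\mu^2_G(S)$. The load of a subgraph is that of its vertex set. The following properties are immediate.
\begin{itemize}
\item[(L1)] $\mu^\lambda_G$ is monotone and subadditive, and $|S|\leq\mu_G^\lambda(S)$.
\item[(L2)] If $G'$ is a subgraph of $G$, then $\mu^\lambda_{G'}(S\cap V(G'))\leq\mu^\lambda_G(S)$.
\item[(L3)] $\mu_G(N_G^p[S])\leq2^p\mu_G(S)$ for every $p\in\N$.
\end{itemize}

We express sparsity through weak coloring numbers. Given a linear order of $V(G)$, a vertex $z$ is \emph{weakly $r$-reachable} from $v$ if $z$ is the least vertex of some path from $v$ to $z$ of length at most $r$. For $r\in\N_0$, let $\omega_r:=\binom{r+h-2}{h-2}(h-3)(2r+1)$.

\begin{theorem}[van den Heuvel et al.~\cite{HOQRS}]\label{wcol}
For every $r\in\N_0$, every graph with no $K_h$ minor has a linear order of its vertices in which at most $\omega_r$ vertices are weakly $r$-reachable from any one vertex.
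\end{theorem}

Define
\[
b_r:=(r+1)^2\omega_r^2\qquad\text{and}\qquad a:=6\sum_{r\geq0}2^{-r}(r+1)\omega_rb_r.
\]
The series converges since $\omega_r$ is a polynomial in $r$. Say that $G$ is \emph{$m$-thin} if $|N_G^r[\{v\}]|\leq b_rm$ for all $v\in V(G)$ and $r\in\N_0$. Subgraphs of $m$-thin graphs are $m$-thin. Every vertex $v$ of an $m$-thin graph $G$ satisfies
\begin{equation}\label{onevertex}
\mu_G(\{v\})\leq\sum_{r\geq0}2^{-r}b_rm\leq am/2.
\end{equation}

\begin{lemma}\label{balls}
For every $n$-vertex graph $G$ with no $K_h$ minor and every $m\geq1$, there is a set $Z$ of at most $2n/m$ vertices such that $G-Z$ is $m$-thin.
\end{lemma}

\begin{proof}
For each $r\in\N_0$, take the order given by Theorem~\ref{wcol}. Let $Z_r$ be the set of vertices that are weakly $r$-reachable from more than $(r+1)^2\omega_rm$ vertices. Double counting gives $|Z_r|\leq n/((r+1)^2m)$. So $Z:=\bigcup_rZ_r$ has size at most $2n/m$.

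Fix $v\notin Z$ and $r\in\N_0$. If $G-Z$ has a path of length at most $r$ from $v$ to $u$, then its least vertex $z$ is weakly $r$-reachable from both $u$ and $v$. There are at most $\omega_r$ choices for $z$. Since $z\notin Z_r$, each leaves at most $(r+1)^2\omega_rm$ choices for $u$.
\end{proof}

Liu and Wood~\cite[Section~2]{LW} use the fact that in a suitably sparse graph, only $O(|X|)$ vertices have many neighbors in a set $X$. The next lemma plays the same role here, with the members of $X$ replaced by connected sets, and with all distances treated at once. Informally, the loads of disjoint connected sets cannot come mostly from the same vertices.

\begin{lemma}\label{packing}
An $m$-thin $n$-vertex graph $G$ with no $K_h$ minor has at most $n/m$ pairwise disjoint connected sets of load greater than $am$.
\end{lemma}

\begin{proof}
Let $S_1,\dots,S_t$ be such sets. For $r\in\N_0$, let $\Pi_r$ be the set of pairs $(u,i)$ with $\dist_G(u,S_i)=r$. We show that
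\begin{equation}\label{pairs}
|\Pi_r|\leq3(r+1)\omega_r(n+tb_rm).
\end{equation}
This is clear for $r=0$, so let $r\geq1$. For each $(u,i)\in\Pi_r$, fix a path $Q_{u,i}$ of length $r$ from $u$ to $S_i$. It meets at most $r$ sets $S_j$ with $j\neq i$. Choose $I\subseteq\{1,\dots,t\}$ by including each index independently with probability $1/(r+1)$. Say that $(u,i)$ \emph{survives} if $i\in I$ and $Q_{u,i}$ avoids $S_j$ for all $j\in I-\{i\}$. This has probability at least
\[
\frac1{r+1}\Big(1-\frac1{r+1}\Big)^r\geq\frac1{3(r+1)}.
\]
Fix $I$ so that at least $|\Pi_r|/(3(r+1))$ pairs survive.

For each $i\in I$, contract $S_i$ to a vertex $s_i$. The resulting graph has no $K_h$ minor; order its vertices as in Theorem~\ref{wcol}. For a surviving pair $(u,i)$, the path $Q_{u,i}$ becomes a path of length $r$ from $u$ to $s_i$ on which $s_i$ is the only contracted vertex. Let $z$ be its least vertex.

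If $z=s_i$, then $s_i$ is weakly $r$-reachable from $u$. This accounts for at most $\omega_rn$ pairs. Otherwise, $z$ is a vertex of $G$ that is weakly $r$-reachable from $s_i$, and $\dist_G(u,z)\leq r$. For each $i$ there are at most $\omega_r$ choices for $z$, and then at most $b_rm$ choices for $u$. This proves~\eqref{pairs}.

Therefore
\[
tam\leq\sum_{i=1}^t\mu_G(S_i)=\sum_{r\geq0}2^{-r}|\Pi_r|\leq\frac a2(n+tm),
\]
which gives $t\leq n/m$.
\end{proof}

\section{Fences and Tree-partitions}\label{sec:fences}

Throughout this section, let $p\in\N$ and $\lambda:=2^p$. Say that a graph $G$ is \emph{$(\lambda,M)$-separable} if for every weighting $w$ of $G$ there is a $w$-separator $Y$ with $\mu^\lambda_G(Y)\leq M$. The set in the following lemma resembles the fences in~\cite[Section~3]{LW}.

\begin{lemma}\label{fence}
If $G$ is $(\lambda,M)$-separable and $w$ is a weighting of $G$, then there is a set $Y$ with $\mu_G^\lambda(Y)\leq4\lambda M$ such that every component of $G-Y$ has weight at most $w(G)/(2\lambda)$.
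\end{lemma}

\begin{proof}
Start with $Y=\emptyset$ and perform rounds $i=0,\dots,p$. Before round $i$, every component of $G-Y$ has weight at most $w(G)/2^i$. At most $2^{i+1}$ components have weight greater than $w(G)/2^{i+1}$. For each of them, restrict $w$ to that component, extend it by zero, and add to $Y$ a separator for this weighting with $\mu^\lambda_G$ at most $M$. Every component now has weight at most $w(G)/2^{i+1}$. In total we use fewer than $2^{p+2}=4\lambda$ separators, and the result follows from (L1).
\end{proof}

\begin{lemma}\label{treepartition}
Every $(\lambda,M)$-separable graph $G$ has tree-partition-width at most $10\lambda^2M$.
\end{lemma}

\begin{proof}
Let $A:=8\lambda^2M$. We prove the following statement by induction on $|V(C)|$.
\begin{quote}
If $C$ is a connected induced subgraph of $G$, and $S\subseteq V(C)$ is non-empty with $\mu_C^\lambda(S)\leq A$, then $C$ has a tree-partition of width at most $10\lambda^2M$ in which one part contains $S$.
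\end{quote}
Let $w(u):=\lambda^{-\dist_C(u,S)}$ for $u\in V(C)$, and $w(u):=0$ otherwise. Then $w(G)\leq A$. Let $Y$ be given by Lemma~\ref{fence}, and let $B:=S\cup(Y\cap V(C))$. By (L1), $|B|\leq A+4\lambda M\leq10\lambda^2M$.

Consider a component $C'$ of $C-B$, and let $S':=N_C(B)\cap V(C')$. This set is non-empty since $C$ is connected. Every $u\in V(C')$ satisfies $\dist_C(u,B)\leq\dist_{C'}(u,S')+1$. Also, $C'$ lies within a component of $G-Y$. Hence
\[
\mu^\lambda_{C'}(S')\leq\lambda\sum_{u\in V(C')}\lambda^{-\dist_C(u,B)}
\leq\lambda\big(w(C')+\mu^\lambda_G(Y)\big)
\leq\lambda\Big(\frac A{2\lambda}+4\lambda M\Big)=A.
\]
By induction, $C'$ has a tree-partition of the required width with $S'$ in one part. Make that part adjacent to a new part $B$. Doing this for every $C'$ proves the statement.

For each vertex $v$, a separator for the weighting concentrated on $v$ must contain $v$, so $\mu_G^\lambda(\{v\})\leq M$. Thus the statement applies to each component of $G$, with $S$ a single vertex. Joining the resulting trees arbitrarily completes the proof.
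\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

The next lemma supplies the separators. It is proved in Section~\ref{sec:mainlemma}.

\begin{lemma}\label{mainlemma}
There exists $\eta=\eta(h)$ such that for every $n$-vertex graph $G$ with no $K_h$ minor and every $m\geq1$, there is a set $Z$ of at most $\eta n/m$ vertices such that every component of $G-Z$ is $(2,\eta m)$-separable.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main} assuming Lemma~\ref{mainlemma}]
Let $Z$ be given by Lemma~\ref{mainlemma}, let $K$ be a component of $G-Z$, and let $\lambda:=2^p$. Given a weighting $w$ of $K$, take a $w$-separator $Y$ of $K$ with $\mu_K(Y)\leq\eta m$, and let $Y':=N_K^p[Y]$. Each edge of $K^p-Y'$ comes from a path in $K-Y$, so $Y'$ is a $w$-separator of $K^p$. Since $\dist_K\leq p\dist_{K^p}$, property (L3) gives
\[
\mu^\lambda_{K^p}(Y')\leq\mu_K(Y')\leq\lambda\eta m.
\]
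So $K^p$ is $(\lambda,\lambda\eta m)$-separable. By Lemma~\ref{treepartition}, it has tree-partition-width at most $10\lambda^3\eta m$. The graphs $K^p$ are the components of $(G-Z)^p$, so the theorem holds with $c:=10\cdot8^p\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blowup}]
Apply Theorem~\ref{main} with $p=1$ and $m=\sqrt n$, and let $T$ be the tree indexing the resulting tree-partition of $G-Z$. Obtain $H$ by adding to $T$ a vertex adjacent to all of $V(T)$, and assign the part $Z$ to this vertex.
\end{proof}

\section{Main Lemma}\label{sec:mainlemma}

This section proves Lemma~\ref{mainlemma}. For a connected graph $G$ and a non-empty set $R\subseteq V(G)$, an \emph{$R$-routing} of $G$ is a family $(P_v:v\in V(G))$, where $P_v$ is a path in $G$ from $v$ to $R$ that meets $R$ only in its last vertex.

\subsection{Intuition for the proof}

A graph on a surface has bounded layered treewidth because its separators can be built from a few paths in a breadth-first search tree, each of which has at most one vertex in each layer~\cite{DMW}. We imitate this argument with loads. Section~\ref{sec:layers} constructs a layering and a routing in which each path has load $O(m)$ within each layer. The layers may be very large, but Lemma~\ref{packing} and Menger's theorem allow us to cut the graph every three layers by deleting only $n/m$ vertices in total.

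Since load is not additive along paths, our routing need not form a tree, and the usual argument for surfaces does not apply. Section~\ref{sec:surfaces} replaces it with a parity argument that works for any routing. Section~\ref{sec:structure} extends this from surfaces to graphs with no $K_h$ minor.

\subsection{Layering by load}\label{sec:layers}

\begin{lemma}\label{layering}
Let $G$ be a connected $m$-thin $n$-vertex graph with no $K_h$ minor, and let $R\subseteq V(G)$ be non-empty. Then there exist a set $Z$ of at most $n/m$ vertices and an $R$-routing $(P_v)$ of $G$ such that $\mu_G(V(P_v)\cap V(K))\leq4am$ for every $v\in V(G)$ and every component $K$ of $G-Z$.
\end{lemma}

\begin{proof}
Call a path \emph{light} if its load in $G$ is at most $am$. Subpaths of light paths are light. By~\eqref{onevertex}, so is every path on at most two vertices. Let $U_0:=R$, and let $U_{i+1}$ be the set of vertices lying on a light path that meets $U_i$. Then $N_G^1[U_i]\subseteq U_{i+1}$. So the \emph{layers} $V_0:=R$ and $V_i:=U_i-U_{i-1}$, for $i\geq1$, partition $V(G)$. If $V_i$ is the first layer met by a light path, then that path lies in $V_i\cup V_{i+1}$. In particular, every edge lies within two consecutive layers.

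We define $P_v$ by induction on the layer of $v$, so that $P_v$ lies in $U_i$ when $v\in V_i$. For $v\in R$, let $P_v$ be trivial. If $v\in V_i$ with $i\geq1$, then $v$ lies on a light path meeting $U_{i-1}$. So there is a light path from $v$ to a vertex $v'\in V_{i-1}$ whose other vertices are all in $V_i$. Let $P_v$ be this path followed by $P_{v'}$. By induction, the intersection of $P_v$ with any one layer is empty or a light path.

For each $j\in\N_0$, apply Menger's theorem in $G[V_{3j}\cup V_{3j+1}\cup V_{3j+2}]$. We obtain a set $Z_j$ meeting every path from $V_{3j}$ to $V_{3j+2}$ in this subgraph, together with $|Z_j|$ disjoint such paths. None of these paths is light, and paths for different values of $j$ are disjoint. By Lemma~\ref{packing}, $Z:=\bigcup_jZ_j$ has size at most $n/m$.

Every path in $G$ from $V_{3j}$ to $V_{3j+2}$ has a subpath between these layers within $V_{3j}\cup V_{3j+1}\cup V_{3j+2}$. So no component of $G-Z$ meets both $V_{3j}$ and $V_{3j+2}$. A component meets an interval of layers, and any five consecutive integers include $3j$ and $3j+2$ for some $j$. Hence each component meets at most four layers, and the result follows from (L1).
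\end{proof}

\subsection{Separators in surfaces}\label{sec:surfaces}

A \emph{bramble} in a graph is a family of connected sets, any two of which have a connected union.

\begin{lemma}\label{surface}
Let $J$ be a connected graph of Euler genus at most $g$, let $\rho\in V(J)$, and let $(P_v)$ be a $\{\rho\}$-routing of $J$. For every bramble $\B$ in $J$, the union of at most $2g+3$ of the paths $P_v$ meets every member of $\B$.
\end{lemma}

\begin{proof}
We may assume that $|V(J)|\geq4$. Take a cellular embedding of $J$ in a surface of Euler genus at most $g$. Add edges, allowing loops and parallel edges, until every facial walk has length 3. Then $\B$ is still a bramble.

We add sets of edges, and sets of faces, modulo 2. The boundary $\partial f$ of a face $f$ is the sum of the edges in its facial walk, and $\partial$ extends linearly to sets of faces. We use two standard facts. The cycle space of $J$ modulo boundaries, which is the first homology group of the surface over $\mathbb{F}_2$, has dimension at most $g$. The only sets of faces with empty boundary are $\emptyset$ and the set of all faces.

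For an edge $e=xy$, let $C_e:=E(P_x)+\{e\}+E(P_y)$, which is in the cycle space. Choose a set $E_0$ of at most $g$ edges such that the homology classes of $(C_e:e\in E_0)$ form a basis for the span of the classes of all the $C_e$. For each edge $e$, there is a unique subset $I_e\subseteq E_0$ such that $C'_e:=C_e+\sum_{e'\in I_e}C_{e'}$ is a boundary. If the facial walk of $f$ has edges $e_1,e_2,e_3$, then $C_{e_1}+C_{e_2}+C_{e_3}=\partial f$. By linear independence, $I_{e_1}+I_{e_2}+I_{e_3}=\emptyset$, and so
\begin{equation}\label{face}
C'_{e_1}+C'_{e_2}+C'_{e_3}=\partial f.
\end{equation}

For an edge or face $\sigma$, let $X_\sigma$ be the union of $V(P_v)$ over all vertices $v$ incident with $\sigma$ or with an edge in $E_0$. Each $X_\sigma$ is the union of at most $2g+3$ paths. Suppose for a contradiction that for every face $f$, some $B_f\in\B$ avoids $X_f$.

Consider an edge $e$. Since $X_e\subseteq X_f$ for a face $f$ incident with $e$, some member of $\B$ avoids $X_e$. All such members lie in one component $K_e$ of $J-X_e$. There are exactly two sets of faces with boundary $C'_e$, and they are complementary. No edge of $C'_e$ has an end in $K_e$. By going around each vertex of $K_e$, and using that $K_e$ is connected, we see that all faces incident with $K_e$ lie in the same one of these two sets. Let $\Phi_e$ be the other one.

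Now let $f$ be a face with edges $e_1,e_2,e_3$. By~\eqref{face}, the set $\Phi_{e_1}+\Phi_{e_2}+\Phi_{e_3}+\{f\}$ has empty boundary. Let $f'$ be a face incident with a vertex of $B_f$. Then $f'\neq f$, since the vertices of $f$ lie in $X_f$. Also $f'\notin\Phi_{e_i}$ for each $i$, since $B_f\subseteq V(K_{e_i})$. So the above set omits $f'$, and is therefore empty. That is,
\[
\Phi_{e_1}+\Phi_{e_2}+\Phi_{e_3}=\{f\}.
\]
Sum this equation over all faces. Each edge occurs exactly twice in the facial walks, so the left side is empty. The right side is the set of all faces, a contradiction.
\end{proof}

\subsection{Apex vertices, vortices and clique-sums}\label{sec:structure}

Let $(T,(X_x:x\in V(T)))$ be a tree-decomposition of a graph $G$. Its \emph{adhesion} is the maximum of $|X_x\cap X_y|$ over $xy\in E(T)$. The \emph{torso} at $x$ is obtained from $G[X_x]$ by making $X_x\cap X_y$ a clique for every neighbor $y$ of $x$. A graph $H$ is \emph{$k$-almost-embeddable} if there is a set $A$ of at most $k$ \emph{apex} vertices such that $H-A=H_0\cup H_1\cup\dots\cup H_q$ for some $q\leq k$, where:
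\begin{itemize}
\item $H_0$ is embedded in a surface of Euler genus at most $k$;
\item the \emph{vortices} $H_1,\dots,H_q$ are pairwise vertex-disjoint;
\item the surface contains disjoint closed discs $\Delta_1,\dots,\Delta_q$, where $\Delta_i$ meets the drawing of $H_0$ precisely in the vertices of $V(H_0)\cap V(H_i)$, all of which lie on its boundary; and
\item if $y_1,\dots,y_t$ are these vertices in order around $\Delta_i$, then $H_i$ has a path-decomposition $(B_{y_1},\dots,B_{y_t})$ of width at most $k$ with $y_j\in B_{y_j}$ for each $j$.
\end{itemize}

\begin{theorem}[Robertson and Seymour~\cite{RS}; see also~\cite{DKMW}]\label{gmst}
There exists $k=k(h)\in\N$ such that every graph with no $K_h$ minor has a tree-decomposition of adhesion at most $k$ whose torsos are $k$-almost-embeddable.
\end{theorem}

Fix this $k$, and let $\ell:=(6k+3)(k+1)$.

\begin{lemma}\label{structure}
Let $G$ be an $m$-thin $n$-vertex graph with no $K_h$ minor. There is a set $Z$ of at most $\ell n/m$ vertices such that every component $C$ of $G-Z$ has a non-empty set $R\subseteq V(C)$ with the following property. For every $R$-routing $(P_v)$ of $C$ and every weighting $w$ of $C$, some $w$-separator of $C$ is the union of at most $\ell$ sets $V(P_v)$ and a set of load at most $\ell am$ in $C$.
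\end{lemma}

\begin{proof}
Take the tree-decomposition $(T,(X_x))$ from Theorem~\ref{gmst}, and root $T$. The \emph{home} of a vertex of $G$ is the node nearest the root whose bag contains it. Construct $F\subseteq V(T)$ as follows. While possible, choose a deepest remaining node $x$ such that more than $m$ vertices have their home among $x$ and its remaining descendants; add $x$ to $F$, and discard $x$ and its descendants. Then $|F|\leq n/m$, and each component of $T-F$ contains the homes of at most $m$ vertices.

For each $x\in F$, put into $Z$ the apex vertices of the torso at $x$, and also the set $X_x\cap X_{x'}$ if $x$ has a parent $x'$. Then $|Z|\leq2kn/m\leq\ell n/m$. Let $C$ be a component of $G-Z$. If $|V(C)|\leq m$, then $V(C)$ is a separator of load at most $m$, and any $R$ will do. So assume that $|V(C)|>m$.

\begin{claim}\label{torso}
There exists $x\in F$ such that, with $W:=V(C)\cap X_x$, every component $D$ of $C-W$ has at most $m$ vertices, and $N_C(V(D))$ is a clique of size at most $k$ in the torso at $x$.
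\end{claim}

\begin{proof}
Obtain $T'$ from $T$ by deleting the edge from each node of $F$ to its parent. Let $uv$ be an edge of $C$. We may assume that the home of $u$ is equal to, or an ancestor of, the home of $v$. Then $u$ is in every bag on the path between the two homes. Since $u\notin Z$, this path lies in $T'$. So all vertices of $C$ have their home in one component of $T'$. Since $|V(C)|>m$, this component contains a node $x\in F$. This is its top node and its only node in $F$.

No vertex of $C-W$ has home $x$. Hence the homes of the vertices of a component $D$ of $C-W$ lie in one component of $T-F$, whose top node $y$ is a child of $x$. Thus $|V(D)|\leq m$ and $N_C(V(D))\subseteq X_x\cap X_y$.
\end{proof}

In particular, $W\neq\emptyset$. Let $H$ be the torso at $x$, with $H_0,\dots,H_q$ as above. Note that $W$ contains no apex vertex of $H$. Let $\Omega:=V(H_1)\cup\dots\cup V(H_q)$ and $\Omega_0:=\Omega\cap V(H_0)$. Choose any $v_0\in W$, and let
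\[
R:=(W\cap\Omega)\cup\{v_0\}.
\]
Let $(P_v)$ be an $R$-routing of $C$, and let $w$ be a weighting of $C$.

Call a connected set of $C$ \emph{heavy} if its weight exceeds $w(C)/2$. Any two heavy sets intersect, and a set meeting every heavy set is a $w$-separator. Suppose that some heavy set avoids $W$. It lies in a component $D$ of $C-W$, so $V(D)$ is a $w$-separator. By Claim~\ref{torso} and~\eqref{onevertex},
\[
\mu_C(V(D))\leq|V(D)|+\mu_C(N_C(V(D)))\leq m+kam/2\leq\ell am,
\]
and we are done. So assume that every heavy set meets $W$.

Define a graph $J$ from $H_0[(W-\Omega)\cup\Omega_0]$ as follows. For each vortex, add the edges $y_jy_{j+1}$ along the boundary of its disc. Then add a vertex $\rho$ adjacent to all of $\Omega_0$, and also to $v_0$ if $v_0\notin\Omega$. We can obtain $\rho$ by identifying at most $k+1$ vertices drawn in the surface, namely one inside each disc and one next to $v_0$. Each identification increases the Euler genus by at most 2. So $J$ has Euler genus at most $3k$.

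We transfer the routing to $J$. For $v\in W-R$, delete from $P_v$ the vertices outside $W$. By Claim~\ref{torso}, the remaining vertices form a path in $H$. Only its last vertex can be in $\Omega$, so all its edges belong to $H_0$. Hence it is a path in $J$ whose last vertex is adjacent to $\rho$. Let $P'_v$ be this path followed by $\rho$. Every other vertex $v\neq\rho$ of $J$ is in $\Omega_0\cup\{v_0\}$, and we let $P'_v$ be the edge $v\rho$. Let $P'_\rho$ be trivial. Thus $J$ is connected and $(P'_v)$ is a $\{\rho\}$-routing of $J$. Each $P'_v$ has at most one vertex in $\Omega_0$. It meets $W-\Omega$ only if $v\in W-\Omega$, and then only in vertices of $P_v$.

Next we transfer the heavy sets. For $u\in W-\Omega$, let $\pi(u):=\{u\}$. For $u\in W\cap\Omega$, let $\pi(u):=\{y\in\Omega_0:u\in B_y\}$. Each $\pi(u)$ is connected in $J$. If $u,u'\in W$ are adjacent in $H$, then $\pi(u)\cup\pi(u')$ is connected in $J$: an edge $uu'$ of $H_0$ joins the two sets, while for an edge of a vortex the two sets intersect.

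For a heavy set $S$, let $\pi(S):=\bigcup_{u\in S\cap W}\pi(u)$. By Claim~\ref{torso}, $S\cap W$ is connected in $H$, so $\pi(S)$ is connected in $J$. The union of two heavy sets is heavy, so the sets $\pi(S)$ form a bramble in $J$. By Lemma~\ref{surface}, there is a set $I\subseteq V(J)$ with $|I|\leq6k+3$ such that $X:=\bigcup_{v\in I}V(P'_v)$ meets every $\pi(S)$. Let
\[
Y:=\bigcup_{v\in I\cap(W-\Omega)}V(P_v)\ \cup\bigcup_{y\in X\cap\Omega_0}\big(B_y\cap V(C)\big).
\]
If $u\in W$ and $X$ meets $\pi(u)$, then $u\in Y$. So $Y$ meets every heavy set, and is a $w$-separator. The first union has at most $\ell$ terms. The second has at most $(6k+3)(k+1)=\ell$ vertices, and so has load at most $\ell am$ by~\eqref{onevertex}.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Lemma~\ref{mainlemma}]
By Lemma~\ref{balls}, there is a set $Z_1$ of at most $2n/m$ vertices such that $G-Z_1$ is $m$-thin. Let $Z_2$ be given by Lemma~\ref{structure} applied to $G-Z_1$. For each component $C$ of $G-(Z_1\cup Z_2)$, take the set $R$ from Lemma~\ref{structure}. Apply Lemma~\ref{layering} to $C$ and $R$, obtaining a set $Z_C$ of at most $|V(C)|/m$ vertices and an $R$-routing $(P_v)$ of $C$. Let $Z:=Z_1\cup Z_2\cup\bigcup_CZ_C$. Then $|Z|\leq(\ell+3)n/m$.

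Let $K$ be a component of $G-Z$. It is a component of $C-Z_C$ for some $C$. Given a weighting $w$ of $K$, extend it by zero to $C$, and let $Y$ be the $w$-separator of $C$ given by Lemma~\ref{structure} for the routing $(P_v)$. Then $Y\cap V(K)$ is a $w$-separator of $K$. By (L1), (L2) and Lemma~\ref{layering},
\[
\mu_K(Y\cap V(K))\leq\ell\cdot4am+\ell am=5\ell am.
\]
So the lemma holds with $\eta:=5\ell a$, which is at least $\ell+3$.
\end{proof}

\section{Blowups of Fans}\label{sec:fans}

This section proves Theorem~\ref{nofan}. The examples are grids with pendant vertices, placed according to the following set from geometric measure theory.

\begin{theorem}[Vitushkin, Ivanov and Melnikov~\cite{VIM}; see also~\cite{Keleti}]\label{vim}
There is a compact set $E\subseteq\R^2$ of positive $1$-dimensional Hausdorff measure that cannot be mapped onto a non-degenerate interval by a Lipschitz map.
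\end{theorem}

It follows that $\phi(E)$ has Lebesgue measure zero for every Lipschitz map $\phi:E\to\R$. Otherwise, composing $\phi$ with the map that sends $t$ to the measure of $\phi(E)\cap(-\infty,t]$ would map $E$ onto such an interval.

By scaling and translating, assume that $E\subseteq[0,1)^2$. By Frostman's lemma~\cite[Theorem~8.8]{Mattila}, there exist a Borel probability measure $\nu$ supported on $E$ and a constant $A$ such that every axis-parallel square of side $s$ has $\nu$-measure at most $As$. Below, $\|\cdot\|$ is the maximum norm.

\begin{proof}[Proof of Theorem~\ref{nofan}]
Suppose that such a constant $c$ exists. Fix an integer $q\geq(120cA)^2$, and let $D:=6c\sqrt q$.

For $L\in\N$, let $\Lambda:=\{0,\dots,L-1\}^2$. The \emph{cell} of $v\in\Lambda$ is $Q_v:=(v+[0,1)^2)/L$. Obtain $G_L$ from the square grid on $\{-2L,\dots,3L-1\}^2$ by attaching $\lceil L^2\nu(Q_v)\rceil$ leaves to each $v\in\Lambda$. Then $G_L$ is planar and has at most $27L^2$ vertices.

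By assumption, the union of $q$ disjoint copies of $G_L$ is contained in the $DL$-blowup of a fan. One of the copies has at most $DL/q\leq L/(20A)$ vertices in the part at the center of the fan. So there exist $Z\subseteq V(G_L)$ with $|Z|\leq L/(20A)$ and a function $f:V(G_L)-Z\to\mathbb{Z}$, such that $f$ takes each value at most $DL$ times and differs by at most 1 on adjacent vertices.

For $v\in\Lambda$ and $r\in\{1,\dots,2L\}$, let the \emph{box} $B(v,r)$ be the subgrid formed by the vertices $u$ with $\|u-v\|\leq r$. It has $2r+1$ rows and $2r+1$ columns. Call $v$ \emph{bad} if some box $B(v,r)$ contains at least $r/2$ vertices of $Z$, and \emph{good} otherwise.

\begin{claim}\label{good}
The cells of the good vertices have total $\nu$-measure at least $1/2$.
\end{claim}

\begin{proof}
Take a witnessing box for each bad vertex, and greedily select pairwise disjoint boxes $B(v_i,r_i)$ from these in order of non-increasing radius. Then $\sum_ir_i\leq2|Z|$, and every bad vertex $v$ has $\|v-v_i\|\leq2r_i$ for some $i$. So the cells of the bad vertices are covered by squares of sides $5r_i/L$. Their total measure is at most $10A|Z|/L\leq1/2$.
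\end{proof}

\begin{claim}\label{lipschitz}
Good vertices are not in $Z$, and $|f(u)-f(v)|\leq48\|u-v\|$ for all good $u$ and $v$.
\end{claim}

\begin{proof}
For a good vertex $v$, let $\Gamma(v,r)$ be the union of the rows and columns of $B(v,r)$ that avoid $Z$. There is at least one such row and one such column, so $\Gamma(v,r)$ is connected and has diameter at most $6r$. Since $B(v,1)$ avoids $Z$, we have $v\in V(\Gamma(v,1))$. If $r\leq L$, then fewer than $r$ rows of $B(v,2r)$ meet $Z$. So some row of $B(v,2r)$ avoids $Z$ and passes through $B(v,r)$. Hence $\Gamma(v,r)$ meets $\Gamma(v,2r)$.

Let $u\neq v$ be good, and let $r$ be the least power of 2 with $r\geq\|u-v\|$. Then $r<2L$. At least $r+1$ rows of the grid pass through $B(u,r)\cap B(v,r)$, and fewer than $r$ of them meet $Z$ within one of these two boxes. So $\Gamma(u,r)$ meets $\Gamma(v,r)$. Therefore
\[
\dist_{G_L-Z}(u,v)\leq2\cdot6(1+2+4+\dots+r)<24r<48\|u-v\|.\qedhere
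\]
\end{proof}

By Claim~\ref{lipschitz}, the map $v/L\mapsto f(v)/L$, defined for good $v$, is 48-Lipschitz. A real-valued Lipschitz function extends with the same constant, so extend this map to $[0,1]^2$. Subtract a constant to obtain a function $\phi_L$ that vanishes at the origin. By the Arzel\`a--Ascoli theorem, a subsequence of $(\phi_L)$ converges uniformly to a Lipschitz function $\phi$. From now on, $L$ is a sufficiently large member of this subsequence.

Let $\varepsilon:=1/(20D)$. The set $\phi(E)$ is compact and has measure zero. So it lies in a finite union $U$ of open intervals of total length at most $\varepsilon$. If $\nu(Q_v)>0$, then $v/L$ is within distance $1/L$ of $E$, and so $\phi_L(v/L)\in U$. For good $v$, the values $\phi_L(v/L)$ lie in a fixed translate of $\frac1L\mathbb{Z}$. Hence $f$ takes at most $2\varepsilon L$ values on the good vertices that have leaves. It therefore takes at most $6\varepsilon L$ values on their leaves outside $Z$.

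By Claim~\ref{good}, there are at least $L^2/2-|Z|\geq L^2/3$ such leaves. So $f$ takes some value at least $L/(18\varepsilon)>DL$ times, a contradiction.
\end{proof}

\section{Open Problems}\label{sec:open}

The proof of Theorem~\ref{nofan} uses compactness and gives no rate. What is the least $m=m(n)$ such that every $n$-vertex planar graph is contained in the $m$-blowup of a fan? It is $O(\sqrt n\log^2n)$ by~\cite{Fans}, and it is not $O(\sqrt n)$. Theorem~\ref{nofan} does not rule out $O(\sqrt n)$-blowups of other graphs of bounded pathwidth, and we do not know whether these suffice.

Does Theorem~\ref{main} hold for all graphs of bounded layered treewidth? Our proof does not extend directly, since Lemma~\ref{packing} contracts connected sets of unbounded radius. Finally, the constant in Theorem~\ref{blowup} depends on Theorem~\ref{gmst}, and it would be interesting to determine its true dependence on $h$.

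\end{document}
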